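\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\w}{\omega}
\newcommand{\W}{\bar\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Sidon set of size 192 in $\F_2^{15}$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $\F_2^t$ is Sidon if no four of its elements add up to zero.
Czerwinski and Pott proved that $\F_2^{15}$ contains a Sidon set of size
$192$. Their proof rests on an almost perfect nonlinear (APN) function that
Beierle and Leander found by computer. We describe such a set by six short
quadratic forms over the field with four elements and prove the Sidon
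property directly. The only enumeration is one table of sixteen cases in
that field. The same argument yields an APN function on $\F_2^8$ with
linearity $128$ and a binary linear $[191,176,5]$-code.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020)}
Primary: 11B13, 94D10. Secondary: 94B05.

\section{Introduction}

How many binary vectors of a given length can be chosen so that different
pairs have different sums? Sets of this kind are named after Sidon, and
their study in general groups goes back to Babai and S\'os \cite{BS}.

\begin{defn}
A set $M\subseteq\F_2^t$ is \emph{Sidon} if it does not contain four
distinct elements with sum $0$.
\end{defn}

Counting pair sums gives $\binom{|M|}{2}<2^t$, so $|M|$ is at most about
$\sqrt2\cdot2^{t/2}$. For even $t$ the classical constructions have about
$2^{t/2}$ elements. For odd $t$ they are smaller by a factor of about
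$\sqrt2$; see \cite{CP} for an overview. Many examples come from the
following functions.

\begin{defn}
A function $F\colon\F_2^n\to\F_2^n$ is \emph{almost perfect nonlinear}
(APN) if its graph $\{(x,F(x)):x\in\F_2^n\}$ is Sidon. Its
\emph{linearity} is
\[
 \mathcal L(F)=\max_{a,\;b\ne0}\;
 \Bigl|\sum_{x\in\F_2^n}(-1)^{a\cdot x+b\cdot F(x)}\Bigr|.
\]
\end{defn}

A pair $(a,b)$ attaining the maximum determines two parallel hyperplanes,
one of which contains $2^{n-1}+\mathcal L(F)/2$ points of the graph.
For an APN function these points form a Sidon set in dimension $2n-1$.
This is the construction of Czerwinski and Pott \cite[Corollary~3.6]{CP}.
With $n=8$ and $\mathcal L(F)=128$ it gives their main result
\cite[Theorem~4.1]{CP}: a Sidon set of size $192$ in $\F_2^{15}$, where
the previous record was $152$. For later work in other odd dimensions see
\cite{Th,GS,Ko,Gr}.

The hyperplane step is elementary, and the difficulty lies in the existence
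of $F$. Beierle and Leander \cite{BL} found four such functions by a
computer search among quadratic functions with a prescribed linear symmetry.
The example they print is a polynomial over $\F_{256}$ with $26$ terms.
Beierle, Leander and Perrin \cite{BLP} recovered the four functions from the
computer classification of quadratic APN functions on $\F_2^7$ and showed
that, up to equivalence, there are no other quadratic ones. One can also
bypass $F$ and compare the $18\,336$ pair sums of the list of vectors in
\cite{CP}. We know of no earlier proof that avoids a machine computation.

This note gives such a proof, and it uses none of the results above.
The example itself is not new: we obtained our formulas by rewriting the
function printed in \cite{BL} in coordinates adapted to a symmetry of order
three. What we add are these coordinates and the short verification that
they allow.

Section~\ref{sec:cosets} reduces the Sidon property to linear equations.
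Section~\ref{sec:forms} introduces the six forms, and
Section~\ref{sec:construction} solves the equations and proves the theorem.
Section~\ref{sec:codes} gives the corresponding code, and
Section~\ref{sec:summary} is a summary.

\section{Sidon sets over three cosets}\label{sec:cosets}

A map $Q$ between binary vector spaces is \emph{quadratic} if its
\emph{polar form}
\[
 \beta(a,b)=Q(a+b)+Q(a)+Q(b)+Q(0)
\]
is additive in each argument. In that case, for all $p,a,b$,
\begin{equation}\label{eq:second}
 Q(p)+Q(p+a)+Q(p+b)+Q(p+a+b)=\beta(a,b).
\end{equation}
The next statement adapts the usual kernel test for quadratic APN functions
to three of the four cosets of a subspace. A closely related description of
quadratic APN functions with linearity $2^{n-1}$ is given in \cite{BLP}.

\begin{prop}\label{prop:cosets}
Let $V$ be a binary vector space and let $Q$ be a quadratic map on
$V\times\F_4$ with polar form $\beta$. Suppose that for all non-zero
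$a\in V\times\{0\}$ and all $b\in V\times\F_4$,
\begin{equation}\label{eq:kernel}
 \beta(a,b)=0\quad\Longrightarrow\quad b\in\{0,a\}.
\end{equation}
Then $\{(p,Q(p)):p\in V\times\F_4^*\}$ is a Sidon set.
\end{prop}

\begin{proof}
Suppose that the points belonging to distinct $p_1,p_2,p_3,p_4$ have sum
$0$. Since $|\F_4^*|=3$, two of the $p_i$ have the same last coordinate,
say $p_1$ and $p_2$. Put $a=p_1+p_2$ and $b=p_1+p_3$. Then $a$ is a non-zero
element of $V\times\{0\}$, $b\notin\{0,a\}$ and $p_4=p_1+a+b$.
Now \eqref{eq:second} gives $\beta(a,b)=0$, contrary to \eqref{eq:kernel}.
\end{proof}

\section{Quadratic forms over the field with four elements}\label{sec:forms}

Let $\F_4=\{0,1,\w,\W\}$, where $\bar x=x^2$ and $\W=\w+1$. We write
\[
 N(x)=x\bar x,\qquad \ip xy=x\bar y+\bar xy .
\]
Both take values in $\F_2$. We have $N(x)=1$ exactly if $x\neq0$, and
$\ip xy=1$ exactly if $x$ and $y$ are non-zero and distinct. The bracket is
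the polar form of $N$. It is symmetric and satisfies
$\ip x{cy}=\ip{\bar cx}y$. We shall use repeatedly that
\begin{equation}\label{eq:two}
 \ip Au=\ip Du=0\ \text{ with $A,D$ non-zero and distinct}
 \quad\Longrightarrow\quad u=0,
\end{equation}
which holds because $u\in\{0,A\}\cap\{0,D\}$. For $c\in\F_4$ we define
$c_0,c_1\in\F_2$ by $c=c_0+c_1\w$. Note that $c_1=\ip1c$.

\begin{defn}\label{def:Q}
Let $Q=(q_0,q_1,\dots,q_5)\colon\F_4^4\to\F_4\times\F_2^5$ be given at
$(x,y,z,u)$ by
\begin{align*}
 q_0&=xy+zu,\\
 q_1&=\ip xz+\ip{x+y}{\w u},\\
 q_2&=N(y)+\ip{\w x}z+\ip yu+\ip z{\w u},\\
 q_3&=\ip{x+z}y+\ip xu,\\
 q_4&=N(x)+\ip{x+z}{\w y},\\
 q_5&=N(y)+N(z)+\ip{\w x}{y+u}+\ip zu.
\end{align*}
\end{defn}

This map is quadratic. For $a=(x,y,z,0)$ and $b=(X,Y,Z,U)$, the coordinates
of its polar form $\beta(a,b)$ are
\begin{equation}\label{eq:polar}
\begin{aligned}
 \beta_0&=xY+yX+zU,\\
 \beta_1&=\ip xZ+\ip Xz+\ip{x+y}{\w U},\\
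 \beta_2&=\ip yY+\ip{\w x}Z+\ip{\w X}z+\ip yU+\ip z{\w U},\\
 \beta_3&=\ip{x+z}Y+\ip{X+Z}y+\ip xU,\\
 \beta_4&=\ip xX+\ip{x+z}{\w Y}+\ip{X+Z}{\w y},\\
 \beta_5&=\ip yY+\ip zZ+\ip{\w x}{Y+U}+\ip{\w X}y+\ip zU.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:scale}
Let $a,b\in\F_4^4$ and $s\in\F_4$.
\begin{enumerate}
\item[(a)] If $\beta(a,b)=0$, then $\beta(sa,sb)=0$.
\item[(b)] We have $\beta_0(a,sa)=0$ and $\beta_i(a,sa)=\ip1s\,q_i(a)$ for
$1\le i\le5$.
\end{enumerate}
\end{prop}

\begin{proof}
By inspection, $q_0(sp)=s^2q_0(p)$ and $q_i(sp)=N(s)q_i(p)$ for $i\ge1$.
This gives (a). Part (b) follows from $(1+s)^2+1+s^2=0$ and
$N(1+s)+1+N(s)=\ip1s$.
\end{proof}

\section{The construction}\label{sec:construction}

We solve $\beta(a,b)=0$ by elimination. As in Carlet's bivariate
construction of APN functions \cite{Ca}, the equation $\beta_0=0$, which is
linear over the larger field, is used first.

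\begin{prop}\label{prop:kernel}
The map $Q$ satisfies \eqref{eq:kernel} with $V=\F_4^3$.
\end{prop}

\begin{proof}
Let $a=(x,y,z,0)\ne0$ and $\beta(a,b)=0$. By
Proposition~\ref{prop:scale}(a) we may assume that the first non-zero
coordinate of $a$ is $1$.

\medskip\noindent
\emph{Case 1: $a=(0,0,1,0)$.}
Write $b=(X,Y,Z,U)$. In \eqref{eq:polar}, $\beta_0=0$ gives $U=0$. Then
$\beta_1=\beta_2=0$ gives $X=0$, $\beta_3=\beta_4=0$ gives $Y=0$, and
$\beta_5=0$ gives $Z\in\F_2$. Hence $b\in\{0,a\}$.

\medskip\noindent
\emph{Case 2: $a=(0,1,t,0)$.}
The equation $\beta_0=0$ says that $b=sa+(tu,0,\zeta,u)$ with
$s,\zeta,u\in\F_4$. Put $\delta=\ip1s$. It suffices to show
$\delta=\zeta=u=0$, since then $b=sa$ with $s\in\F_2$.
By \eqref{eq:polar} and Proposition~\ref{prop:scale}(b), the equations
$\beta_1=\dots=\beta_5=0$ are
\begin{align*}
 \ip{\W+N(t)}u&=0,\\
 \delta+\ip{1+\W t+\W N(t)}u&=0,\\
 \delta\ip1t+\ip1\zeta+\ip{\bar t}u&=0,\\
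 \delta\ip\w t+\ip\w\zeta+\ip{\w\bar t}u&=0,\\
 \delta(1+N(t))+\ip t\zeta+\ip{t+\W\bar t}u&=0.
\end{align*}
If $t=0$, the fifth equation gives $\delta=0$, and the first two become
$\ip\W u=\ip1u=0$. If $t\ne0$, the first equation is $\ip\w u=0$. Adding
$t_0$ times the third and $t_1$ times the fourth to the fifth gives
$\ip{1+t+\W\bar t}u=0$, and $1+t+\W\bar t$ equals $\W,1,\W$ for
$t=1,\w,\W$. So $u=0$ for every $t$, by \eqref{eq:two}. The second equation
now gives $\delta=0$, and the third and fourth give $\zeta=0$.

\medskip\noindent
\emph{Case 3: $a=(1,m,t,0)$.}
Here $\beta_0=0$ says that $b=sa+(0,tu,\zeta,u)$. Again we put
$\delta=\ip1s$ and show $\delta=\zeta=u=0$. The five remaining equations are
\begin{align*}
 \delta\ip1t+\ip1\zeta+\ip{f_1}u&=0, & f_1&=\W(1+m),\\
 \delta\bigl(N(m)+\ip\w t\bigr)+\ip\w\zeta+\ip{f_2}u&=0,
   & f_2&=m(1+\bar t)+\W t,\\
 \delta\ip m{1+t}+\ip m\zeta+\ip{f_3}u&=0, & f_3&=1+\bar t(1+t),\\
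 \delta\bigl(1+\ip{\w m}{1+t}\bigr)+\ip{\w m}\zeta+\ip{f_4}u&=0,
   & f_4&=\W\bar t(1+t),\\
 \delta\bigl(N(m)+N(t)+\ip\w m\bigr)+\ip t\zeta+\ip{f_5}u&=0,
   & f_5&=(m+\w)\bar t+\w+t.
\end{align*}
For $c\in\F_4$ put $g(c)=c_0f_1+c_1f_2$. The sum of $c_0$ times the first
equation and $c_1$ times the second is
\[
 \delta\bigl(\ip ct+\ip1cN(m)\bigr)+\ip c\zeta+\ip{g(c)}u=0.
\]
We add this to the third, fourth and fifth equation, with $c=m$, $c=\w m$
and $c=t$ respectively. This removes $\zeta$. Since $\ip1cN(m)=\ip1c$ for
$c=m$ and $c=\w m$, the result is
\begin{equation}\label{eq:three}
 \ip Au=0,\qquad \delta=\ip Cu,\qquad \theta\delta=\ip Eu,
\end{equation}
where
\begin{gather*}
 A=f_3+g(m),\qquad C=f_4+g(\w m),\qquad E=f_5+g(t),\\
 \theta=N(t)+\ip\w m+\bigl(1+\ip1t\bigr)N(m)\in\F_2 .
\end{gather*}
Therefore $\ip Au=\ip Du=0$ with $D=E+\theta C$.
Table~\ref{tab:cases} lists all these quantities. In each of its columns,
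$A$ and $D$ are non-zero and distinct, so $u=0$ by \eqref{eq:two}. Then
$\delta=0$ by \eqref{eq:three}, and the first two equations give $\zeta=0$.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
$\begin{array}{c|cccc|cccc|cccc|cccc}
\toprule
m&\multicolumn{4}{c|}{0}&\multicolumn{4}{c|}{1}
 &\multicolumn{4}{c|}{\w}&\multicolumn{4}{c}{\W}\\
t     &0&1&\w&\W   &0&1&\w&\W   &0&1&\w&\W   &0&1&\w&\W\\
\midrule
f_1   &\W&\W&\W&\W &0&0&0&0     &\w&\w&\w&\w &1&1&1&1\\
f_2   &0&\W&1&\w   &1&\W&\W&1   &\w&\W&\w&\W &\W&\W&0&0\\
f_3   &1&1&\W&\w   &1&1&\W&\w   &1&1&\W&\w   &1&1&\W&\w\\
f_4   &0&0&1&\w    &0&0&1&\w    &0&0&1&\w    &0&0&1&\w\\
f_5   &\w&1&1&\w   &\w&0&\w&0   &\w&\W&0&1   &\w&\w&\W&\W\\
\midrule
\theta&0&1&1&1     &0&1&0&0     &1&0&1&1     &0&1&0&0\\
C     &0&0&1&\w    &1&\W&\w&\W  &0&1&1&\W    &1&1&0&\W\\
E     &\w&\w&0&\W  &\w&0&1&1    &\w&1&\w&0   &\w&\W&\W&\w\\
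\midrule
A     &1&1&\W&\w   &1&1&\W&\w   &\W&\w&1&1   &\W&\W&\w&\W\\
D     &\w&\w&1&1   &\w&\W&1&1   &\w&1&\W&\W  &\w&\w&\W&\w\\
\bottomrule
\end{array}$
\caption{The sixteen pairs $(m,t)$ of Case 3, with all intermediate values.}
\label{tab:cases}
\end{table}

\begin{thm}\label{thm:main}
The set
\[
 M=\bigl\{(p,Q(p)):p\in\F_4^3\times\F_4^*\bigr\}
 \subseteq\F_4^4\times\F_4\times\F_2^5\cong\F_2^{15}
\]
is a Sidon set of size $192$.
\end{thm}

\begin{proof}
It has $4^3\cdot3=192$ elements, and it is Sidon by
Propositions~\ref{prop:cosets} and~\ref{prop:kernel}.
\end{proof}

The theorem did not need an APN function. Conversely, one more coordinate
turns $Q$ into such a function, which reproves the existence result of
\cite{BL}.

\begin{cor}\label{cor:apn}
The quadratic function $F(x,y,z,u)=\bigl(Q(x,y,z,u),N(u)\bigr)$, viewed as a
map $\F_2^8\to\F_2^8$, is APN and has linearity $128$.
\end{cor}

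\begin{proof}
By \eqref{eq:second}, we must show that the polar form of $F$ does not
vanish at a pair of distinct non-zero vectors $a,b$. Suppose it does, and
let $u,u'$ be their last coordinates. Then $\ip u{u'}=0$, so one of
$a,b,a+b$ lies in $\F_4^3\times\{0\}$. As $\beta$ vanishes on any two of
these three vectors, this contradicts Proposition~\ref{prop:kernel}.

The component $N(u)$ has character sum $64-192=-128$, so
$\mathcal L(F)\ge128$. For $a=(0,0,1,0)$ the map $b\mapsto\beta(a,b)$ has a
kernel of size two and is therefore onto $\F_4\times\F_2^5$, while the polar
form of $N(u)$ vanishes at $(a,b)$ for every $b$. Thus every other non-zero
component of $F$ has a non-zero polar form, as does $N(u)$. A quadratic
Boolean function on $\F_2^8$ whose polar form has rank $r$ has Walsh
coefficients in $\{0,\pm2^{8-r/2}\}$ \cite[Proposition~55]{CaBook}.
Here $r\geq2$, so $\mathcal L(F)\le128$.
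\end{proof}

\begin{rem}
The set $M$ is the section of the graph of $F$ by the hyperplane on which
the last coordinate is $1$. By the classification in \cite{BLP}, $F$ is
equivalent to one of the four functions of \cite{BL}. Hence $M$ is
equivalent to one of the four sets in \cite{CP}.
\end{rem}

\section{Linear codes}\label{sec:codes}

The standard passage from Sidon sets to parity-check matrices also gives
the code of \cite[Theorem~5.1(a)]{CP}.

\begin{cor}
There is a binary linear $[191,176,5]$-code.
\end{cor}

\begin{proof}
Translate $M$ so that it contains $0$, and use its $191$ non-zero elements
as the columns of a parity-check matrix. The columns are distinct, and by
the Sidon property no three or four of them have sum $0$. So the minimum
distance is at least $5$. The matrix has rank $15$, because the
$\binom{192}2>2^{14}$ distinct pair sums do not fit into a hyperplane. If
the distance were at least $6$, puncturing would give a
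$[190,176,\ge5]$-code. The sphere-packing bound excludes this, since
$1+190+\binom{190}2>2^{14}$.
\end{proof}

\section{Summary}\label{sec:summary}

A Sidon set of size $192$ in $\F_2^{15}$ is given by the six forms of
Definition~\ref{def:Q}. The proof consists of a pigeonhole argument, scaling
by $\F_4^*$ and the elimination of unknowns from five binary equations.
It replaces both the computer-generated APN function and the Walsh transform
in the proof of \cite{CP}. We have not revisited the results of that paper
on the inverse and Dobbertin functions, or its computations on maximality
and inequivalence.

Table~\ref{tab:cases} is a finite check, and we do not obtain an infinite
family. According to \cite{BK}, no quadratic APN function on $\F_2^n$ with
linearity $2^{n-1}$ is known for $n>8$. It would be interesting to know
whether forms over $\F_4$ like those above can produce one.

\begin{thebibliography}{99}

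\bibitem{BS} L.~Babai and V.~T.~S\'os,
Sidon sets in groups and induced subgraphs of Cayley graphs,
\emph{European J. Combin.} 6 (1985), 101--114.

\bibitem{BK} C.~Beierle and L.~K\"olsch,
Linearity bounds for APN functions, arXiv:2609.35689.

\bibitem{BL} C.~Beierle and G.~Leander,
New instances of quadratic APN functions,
\emph{IEEE Trans. Inform. Theory} 68 (2022), 670--678; arXiv:2009.07204.

\bibitem{BLP} C.~Beierle, G.~Leander and L.~Perrin,
Trims and extensions of quadratic APN functions,
\emph{Des. Codes Cryptogr.} 90 (2022), 1009--1036; arXiv:2108.13280.

\bibitem{Ca} C.~Carlet,
Relating three nonlinearity parameters of vectorial functions and building
APN functions from bent functions,
\emph{Des. Codes Cryptogr.} 59 (2011), 89--109.

\bibitem{CaBook} C.~Carlet,
\emph{Boolean Functions for Cryptography and Coding Theory},
Cambridge University Press, 2021.

\bibitem{CP} I.~Czerwinski and A.~Pott,
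On large Sidon sets, arXiv:2411.12911.

\bibitem{Gr} V.~Grauman,
The maximum size of a Sidon set in $\F_2^{11}$, arXiv:2612.35052.

\bibitem{GS} V.~Grauman and I.~Sobolev,
Binary distance-five codes via affine-fiber extensions of quadratic APN
graphs, arXiv:2612.18678.

\bibitem{Ko} L.~K\"olsch,
The Walsh spectrum of the Dobbertin APN function, arXiv:2611.18907.

\bibitem{Th} D.~Thornburgh,
On generalizing cryptographic results to Sidon sets in $\F_2^n$,
arXiv:2501.11184.

\end{thebibliography}
\end{document}
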